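# RECURRENT CUSPS ON CLOSED COSMIC STRINGS IN PERES BACKGROUND

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed Nambu–Goto strings with arbitrary smooth initial data on a wave front are studied analytically in the two Peres backgrounds. Let $b$ be the amplitude of the field and $p$ the light-cone momentum of the string. In the gravitational wave, every string forms cusps at bounded time intervals whenever $bp^2$ is transcendental, and for given initial data at most finitely many amplitudes are exceptional. In the radiation field with transcendental $bp^2$, cusps recur unless one harmonic dominates all the others. In particular, they recur on every string of rotation number $0$ or $\pm1$. For every other rotation number an open set of strings never forms a cusp.

## 1. Introduction

Cosmic strings are line defects that may survive from symmetry-breaking transitions in the early Universe [1]. A thin string obeys the Nambu–Goto equations. A closed one can develop cusps, where it doubles back and momentarily reaches the speed of light [2]. Cusps are singular points of the world-sheet and sources of gravitational wave bursts [3], so it matters which strings form them.

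In flat space-time the answer depends on the dimension. In $2+1$ dimensions every closed string becomes singular [4, 5]. In $3+1$ dimensions, Jerrard, Novaga and Orlandi [6] showed that singular and everywhere regular motions both occur for open sets of initial data.

Strings in Peres space-time [7] were considered by Ivanov [8]. In a plane wave the light-cone gauge makes the string equations linear [9], and the mode expansion for a constant profile is well known [10, 11]. Classical motion in wave pulses was studied in [12, 13], and [13] examines the degeneracy of the world-sheet metric for an initially circular string. Roshchupkin and Zhovtan [14] evolved circular strings numerically in two Peres backgrounds and observed cusps. To our knowledge, cusp formation for general initial data has not been decided in either background.

Here we prove that the alternative of [6] disappears in the Peres gravitational wave, however weak the wave is: no open set of strings stays regular. In the radiation field we find the inequality that separates the two kinds of motion.

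Section 2 recalls the light-cone reduction. Section 3 contains the theorems and their proofs, first for the radiation field and then for the gravitational wave. Section 4 summarizes them and states what remains open.

## 2. Cosmic string in the curved background

In the conformal gauge the equations of motion and the constraints are

$$x^M_{\tau\tau}-x^M_{\sigma\sigma}+\Gamma^M_{PQ}(x^P_\tau x^Q_\tau-x^P_\sigma x^Q_\sigma)=0,\tag{1}$$

$$G_{PQ}x^P_\tau x^Q_\sigma=0,\qquad G_{PQ}(x^P_\tau x^Q_\tau+x^P_\sigma x^Q_\sigma)=0,\tag{2}$$

where $\sigma$ has period $2\pi$. The tension parameter $\varepsilon>0$ of [14] is absorbed in $\tau$. The backgrounds of [14] are

$$ds^2=2\,dt\,dx-dy^2-dz^2+s\,dt^2,\qquad s=b(y^2\pm z^2),\qquad b>0.\tag{3}$$

The upper sign gives the *radiation field*, for which $b>0$ means positive energy. The lower sign gives the *gravitational wave*, for which the sign of $b$ is immaterial.

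By a *string* we mean a solution of (1), (2) with smooth data whose initial curve is spacelike and lies in the wave front $t=0$. Then $x^M_\tau$ is initially timelike, and we can reparametrize the curve so that $t_\tau$ is a constant $p>0$. This constant is proportional to the conserved momentum conjugate to $x$. Since $t$ obeys the free wave equation, $t=p\tau$.

Put $X=(y,z)$ and $\mu=bp^2$. As in [9], the problem reduces to

$$y_{\tau\tau}-y_{\sigma\sigma}+\mu y=0,\qquad z_{\tau\tau}-z_{\sigma\sigma}\pm\mu z=0,\tag{4}$$

$$p\,x_\sigma=X_\tau\cdot X_\sigma,\qquad 2p\,x_\tau=|X_\tau|^2+|X_\sigma|^2-p^2s.\tag{5}$$

Equations (5) are compatible by (4), and they imply the $x$-component of (1). The string closes in $x$ exactly when

$$\oint X_\tau\cdot X_\sigma\,d\sigma=0.\tag{6}$$

Thus a string is specified, up to a shift of $x$, by the data $p$, $X(0,\cdot)$, $X_\tau(0,\cdot)$, subject to (6) and $X_\sigma(0,\cdot)\ne0$. We give the data the $C^\infty$ topology. The solution exists for all $\tau$.

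Write $W=X_\sigma=(u,w)$. This vector solves (4) and has zero mean in $\sigma$. The induced metric is $|W|^2(d\tau^2-d\sigma^2)$.

A *cusp* is a zero of $W$. There $x^M_\sigma=0$ and $x^M_\tau$ is null. The singularity does not depend on the gauge, since the world-sheet scalar $(\nabla t)^2=p^2/|W|^2$ diverges. A zero is *nondegenerate* if $W_\tau\wedge W_\sigma\neq0$, where $\wedge$ is the determinant of two vectors. At such a zero the tangent reverses its direction.

We say that *cusps recur* if, for some $L$, every interval of length $L$ in $\tau\ge0$ contains the time of a cusp. The *rotation number* $r$ is the winding number of $W(0,\cdot)$ about the origin. A string whose projection on the $(y,z)$-plane is a simple curve, such as a ring, has $r=\pm1$.

In the radiation field a *mode* is a nonzero Fourier harmonic of $W$. It has wave number $n\ge1$ and frequency $\sqrt{n^2+\mu}$. In the gravitational wave a mode is either a nonzero harmonic of $(u,0)$, with the same frequency, or a nonzero harmonic of $(0,w)$ with $n^2>\mu$, with frequency $\sqrt{n^2-\mu}$.

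Let mode $j$ have wave number $n_j$ and frequency $\omega_j$. Giving the modes arbitrary phases, we define

$$W^\theta(\tau,\sigma)=\sum_jB_j(\sigma)\,\mathbf e(\omega_j\tau+\theta_j),\qquad \mathbf e(\phi)=(\cos\phi,\sin\phi)^T.\tag{7}$$

The columns of the $2\times2$ matrix $B_j$ are the corresponding harmonics of $W(0,\cdot)$ and $W_\tau(0,\cdot)/\omega_j$. They decrease faster than any power of $n_j$. We have $W=W^0$, apart from the harmonics of $w$ with $n^2\le\mu$ in the gravitational wave.

For a unit vector $v$ write

$$v\cdot B_j\mathbf e(\phi)=\operatorname{Re}(A_je^{i\phi}),\qquad A_j=\alpha_je^{in_j\sigma}+\beta_je^{-in_j\sigma},$$

and put

$$h_j(\sigma,v)=|A_j|=|B_j^Tv|,\qquad J_j(v)=|\alpha_j|^2-|\beta_j|^2=\frac{\operatorname{Im}(\bar A_jA_j')}{n_j}.$$

The $v$-component of mode $j$ contributes $\pi\omega_jJ_j/n_j$ to (6), and an exponentially decaying harmonic contributes nothing. If no other terms are present, (6) reads

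$$\sum_j\frac{\omega_j}{n_j}\,[J_j(\hat y)+J_j(\hat z)]=0.\tag{8}$$

## 3. Formation of cusps in Peres background

We begin with two lemmas. The first uses the familiar device of removing Klein–Gordon resonances by varying the mass (see, e.g., [15]). The second adapts Weyl's proof of Kronecker's theorem.

**Lemma 1.** *A nontrivial finite integer combination of the functions $\sqrt{n^2+\mu}$ and $\sqrt{n^2-\mu}$, $n\ge1$, vanishes for only finitely many $\mu$, all of them algebraic.*

*Proof.* The roots have distinct branch points, and continuation around one of these changes the sign of one root only. So no nontrivial combination vanishes identically. The product of the given combination over all choices of signs of the roots is therefore a nonzero polynomial in $\mu$ with integer coefficients. ∎

**Lemma 2.** *Suppose that $W-W^0\to0$ in $C^1$ as $\tau\to\infty$, and that some $W^\theta$ has a nondegenerate zero. Then there is a finite set $\mathcal R$ of nonzero, finitely supported integer vectors such that cusps recur if $m\cdot\omega\ne0$ for all $m\in\mathcal R$. If the $B_j$ and $\omega_j\geq0$ vary continuously with $\mu$, and the $B_j$ decrease uniformly, then one set $\mathcal R$ serves for all nearby $\mu$.*

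*Proof.* Shift the phases so that the zero is at $\tau=0$. Every map sufficiently $C^1$-close to $W^\theta$ on $|\tau|\le1$ also has a zero there. The tail of (7) is small in $C^1$ whatever its phases are. Hence there is a nonempty open set $O$ in the torus of finitely many phases with the following property: if $T$ is large and $\omega T\in O$, then $W$ has a zero with $|\tau-T|\le1$. The same $O$ serves for nearby $\mu$.

Choose a real trigonometric polynomial $P=\sum P_me^{im\cdot\theta}$ with $P\le0$ outside $O$ and $P_0>0$. To obtain one, approximate a bump function and subtract a small constant. Let $\mathcal R=\{m\ne0:P_m\ne0\}$. For any interval $I$,

$$\int_IP(\omega T)\,dT\ge P_0|I|-2\sum_{m\in\mathcal R}\frac{|P_m|}{|m\cdot\omega|}.$$

So $\omega T$ enters $O$ in every sufficiently long interval. ∎

We also need a fact that holds for every $\mu$. Let $f(\tau)=\sum_{n\geq1}\operatorname{Re}(C_ne^{i\omega_n\tau})$, where $\omega_n=\sqrt{n^2+\mu}$, $\sum|C_n|<\infty$ and $C_l\neq0$. Termwise integration gives

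$$\int_If(\tau)\,[1\pm\cos(\omega_l\tau+\arg C_l)]\,d\tau=\pm\tfrac12|C_l||I|+O(1).\tag{9}$$

Hence $f$ takes values above $|C_l|/8$ and below $-|C_l|/8$ on every sufficiently long interval.

### Radiation field

Label the modes by their wave numbers. We say that harmonic $N$ *dominates* if

$$h_N(\sigma,v)\ \ge\ \sum_{n\ne N}h_n(\sigma,v)\qquad\text{for all }\sigma\text{ and all unit }v.\tag{10}$$

This is an explicit condition on the initial data. It is a version, for ellipses, of Lagrange's dominant-term condition in the problem of mean motion [16].

**Theorem 1.** *Consider the radiation field.*

*(a) For any $\mu>0$, a string for which (10) is everywhere strict has no cusps, and $|r|=N$. For each $r$ with $|r|\ge2$, such strings form a nonempty open set.*

*(b) Let $\mu$ be transcendental. If cusps do not recur, then some harmonic $N$ dominates, and $N=|r|\ge2$. In particular, cusps recur on every string with $|r|\le1$.*

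Let $K_n(\sigma)$ and $E_n(\sigma)$ be the images of the unit disc and the unit circle under $B_n(\sigma)$. Both have support function $h_n$, so (10) says that $\sum_{n\ne N}K_n\subset K_N$. Call $K_n$ *proper* if $\det B_n(\sigma)\ne0$. Otherwise $K_n=E_n$ is a segment or a point.

*Proof of (a).* Strictness makes $B_N$ invertible and gives $W=B_N(\mathbf e(\omega_N\tau)+\xi)$ with $|\xi|<1$. So $W\ne0$. Shrinking $\xi$ to zero deforms $W(0,\cdot)$ into a nowhere vanishing pure harmonic, which runs $N$ times around an ellipse. Thus $|r|=N$.

Strictness is an open condition, so it remains to give an example. For $u+iw=\sum Ce^{i(n\sigma+\omega\tau)}$, with $n$ and $\omega$ of either sign, (6) becomes

$$\sum(\omega/n)|C|^2=0.\tag{11}$$

This holds for

$$u+iw=e^{i(N\sigma+\omega_N\tau)}+c\,e^{i(\omega_1\tau-\sigma)},\qquad c=\sqrt{\frac{\omega_N}{N\omega_1}}.$$

Here $h_N=1$ and $h_1=c<1$ for $N\ge2$. Reflection gives $r=-N$. (At $\mu=0$ this solution becomes the flat spiky string of [17].) ∎

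*Proof of (b).* Assume that cusps do not recur. By Lemmas 1 and 2, all zeros of all $W^\theta$ are degenerate. We also have the following at every $\sigma$.

(i) The $K_n$ do not all lie on one line. Otherwise $W(\cdot,\sigma)$ is a scalar function times a fixed vector, and its zeros recur by (9).

(ii) It is impossible that $K_n=K_l$ for two modes while all the others are $\{0\}$. Otherwise both are proper by (i), and $B_l$ equals $B_n$ times an orthogonal matrix. Then $W=B_n[\mathbf e(\omega_n\tau)+\mathbf e(\pm\omega_l\tau+\text{const})]$ vanishes periodically.

Call a zero of $W^\theta$ *regular* if two of the vectors $\partial W^\theta/\partial\theta_n$ are linearly independent there. We first show that there are no regular zeros, and then deduce (10). The sum (7) is smooth in $(\tau,\sigma,\theta)\in\mathbb R^2\times\ell^\infty$, so the implicit function theorem applies to it.

*Step 1. If a regular zero exists, then one exists with $W^\theta_\sigma\ne0$.*

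Fix $\tau$ at its value at the zero, and let modes $j,k$ supply the independent vectors. Solve $W^\theta=0$ for $\theta_j,\theta_k$ in terms of $\sigma$ and the other phases. Suppose that $W^\theta_\sigma=0$ at all these zeros. Then the solution does not depend on $\sigma$, so each of these $W^\theta(\tau,\cdot)$ vanishes on a fixed interval.

If there is a third mode $l$, vary $\theta_l$ and subtract two of these identities. The difference is a trigonometric polynomial in $\sigma$, so its $l$-th harmonic vanishes identically. Thus $B_l(\sigma)\mathbf e(\phi)$ is independent of $\phi$ on an arc. This forces $B_l\equiv0$, a contradiction.

If there are only two modes, each vanishes identically at time $\tau$. Then $K_j$ and $K_k$ are the segments generated by $\partial W^\theta/\partial\theta_j$ and $\partial W^\theta/\partial\theta_k$. The determinant of these vectors has zero mean in $\sigma$, because $j\ne k$. It therefore vanishes somewhere, contrary to (i).

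*Step 2. There are no regular zeros.*

Otherwise take one as in Step 1, and a unit vector $a$ with $a\cdot W^\theta_\sigma\ne0$. Solve $a\cdot W^\theta=0$ for $\sigma$, and let $g(\tau,\theta)$ be the value of $a\wedge W^\theta$ at this solution. By the chain rule,

$$g_\tau=\lambda\cdot W^\theta_\tau,\qquad g_{\theta_n}=\lambda\cdot\partial W^\theta/\partial\theta_n,$$

where $\lambda$ is a nonzero vector orthogonal to $W^\theta_\sigma$. Degeneracy gives $g_\tau=0$ wherever $g=0$, and regularity gives $g_{\theta_j}\ne0$ for some $j$. So $g=0$ locally determines $\theta_j$ as a function of the other phases alone, independent of $\tau$.

It follows that the original $W^\theta$ has an arc $\sigma=\sigma(\tau)$ of regular zeros, along which the ratios $c_n=g_{\theta_n}/g_{\theta_j}$ are constant. Put $\phi_n=\omega_n\tau+\theta_n$ and divide $\lambda$ by $g_{\theta_j}$. On the arc,

$$\lambda\cdot B_n\mathbf e'(\phi_n)=c_n,\qquad c_j=1,\qquad\sum_n\omega_nc_n=0,\qquad\sum_n\lambda\cdot B_n\mathbf e(\phi_n)=0.\tag{12}$$

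We now count dimensions, using cosines and sines as coordinates for all angles. A semialgebraic set has the dimension of its Zariski closure, and finite-valued semialgebraic maps do not increase dimension [18, Sec. 2.8]. This has the following consequence.

(∗) *For a finite nonempty set $F$ of modes, no arc of the curve $\tau\mapsto(\phi_n)_{n\in F}$ lies in a semialgebraic set of dimension less than $|F|$.*

Indeed, a nonzero trigonometric polynomial would vanish on such an arc. But the numbers $m\cdot\omega$ are distinct by Lemma 1, so the functions $e^{im\cdot\omega\tau}$ are linearly independent on every interval.

Let $F$ be the set of modes with $B_n^T\lambda\ne0$. For each $n$, membership in $F$ is an open condition on $\tau$. For $n\in F$, the first equation of (12) allows at most two values of $\phi_n$ once $(\sigma,\lambda)$ is given. The pair $(\sigma,\lambda)$ ranges over a three-dimensional space, so (∗) gives $|F|\le3$. Shorten the arc around a point where $|F|$ is largest. Then $F$ is constant.

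Suppose that $F$ contains all the modes. The regular zeros $(\phi,\sigma)$ form a semialgebraic manifold of dimension $|F|-1$, whose projection contains the arc. This contradicts (∗).

Otherwise some mode $l$ is not in $F$. Then $(\sigma,\lambda)$ lies in the set $Z=\{B_l(\sigma)^T\lambda=0\}$, which has dimension at most two. So $|F|\le2$. Since $c_n=0$ outside $F$, (12) gives $F=\{j,k\}$, $c_k=-\omega_j/\omega_k$ and $\lambda\cdot B_j\mathbf e(\phi_j)=-\lambda\cdot B_k\mathbf e(\phi_k)$. Hence

$$|B_j^T\lambda|^2-|B_k^T\lambda|^2=1-\omega_j^2/\omega_k^2\ne0.$$

The set $Z$ is a union of rays in $\lambda$, and each ray contains at most one solution of this equation. So $(\sigma,\lambda)$ lies in a semialgebraic set of dimension at most one. Since $|F|=2$, this again contradicts (∗).

*Step 3. Some harmonic dominates.*

Fix $\sigma$ and take $\tau=0$. If no $K_n$ is proper, choose the phases so that every term of (7) vanishes. Then $\partial W^\theta/\partial\theta_n$ generates $K_n$, and the zero is regular by (i). By Step 2, therefore, some $K_n$ is proper.

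Choose a unit vector $d$ along which unequal proper $K_n$ have unequal radii $\rho_n$. This excludes only countably many directions. Let $K_N$ have the largest radius. We claim that $S=\sum_{n\ne N}E_n$ meets the interior of $K_N$.

For $n\neq N$, pick $0\in E_n$ if $K_n$ is not proper. Otherwise pick $\pm\rho_nd\in E_n$, with signs alternating in order of decreasing radius. The length of the sum is at most the largest radius used. This proves the claim unless $K_l=K_N$ for some $l\ne N$.

In that case the same construction gives a point $q\in K_N\cap\sum_{n\ne N,l}E_n$. By (ii), a small change of one phase ensures $0<|B_N^{-1}q|<2$. The ellipse $q+E_l$ then enters the interior of $K_N$, and the claim follows.

Thus the function

$$\gamma(\theta)=\Big|B_N^{-1}\sum_{n\ne N}B_n\mathbf e(\theta_n)\Big|^2-1$$

is negative somewhere. Suppose that it is also positive somewhere. By uniform convergence, the two points may be taken to differ in finitely many phases. Change these phases one at a time, after a small common shift that makes $\gamma\ne0$ at the intermediate points. This gives a circle on which only one phase $\theta_l$ varies and $\gamma$ takes both signs.

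On this circle $\gamma$ is a trigonometric polynomial of degree at most two. It has at most four zeros counted with multiplicity, and at least two of odd order. So one zero is simple. At that zero choose $\theta_N$ so that $W^\theta(0,\sigma)=0$. Then

$$0\ne\gamma_{\theta_l}=-2\,\mathbf e(\theta_N)\cdot B_N^{-1}B_l\mathbf e'(\theta_l).$$

So $B_l\mathbf e'(\theta_l)$ and $B_N\mathbf e'(\theta_N)$ are independent, contrary to Step 2. Therefore $\gamma\le0$ and $S\subset K_N$. This is (10) at the given $\sigma$, with $K_N$ proper.

By (ii), $N$ is unique at each $\sigma$. The sets of $\sigma$ belonging to different $N$ are thus closed and disjoint. Only finitely many are nonempty, because $\|B_N(\sigma)\|=\max_n\|B_n(\sigma)\|$ is bounded below, by (i) and compactness. The circle is connected, so one $N$ serves for all $\sigma$.

*Step 4. $N=|r|\ge2$.*

The deformation used in (a) still avoids the origin, since $|\xi|\le1$ and $W(0,\cdot)\ne0$. So $|r|=N$.

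Suppose that $N=1$. Since $h_1>0$, the number $J_1(v)$ is never zero, and so it has the same sign for all $v$. Fix $v$ and let $\langle\cdot\rangle$ denote the mean over $\sigma$. Direct integration gives $\langle h_n^{-2}\rangle=1/|J_n|$ whenever $J_n\neq0$.

Put $\psi=|J_1|h_1^{-2}$, so that $\langle\psi\rangle=1$. The Cauchy–Schwarz inequality gives $|J_n|\le\langle\psi^2h_n^2\rangle$. By (10),

$$\sum_{n\ge2}|J_n|\le\Big\langle\psi^2\sum_{n\ge2}h_n^2\Big\rangle\le\langle\psi^2h_1^2\rangle=|J_1|.$$

But $\omega_n/n\le\omega_2/2<\omega_1$ for $n\ge2$. The first term of (8) therefore exceeds all the others together in absolute value, and the string cannot close. ∎

### Gravitational wave

Here no condition on the shape of the string is needed.

**Theorem 2.** *Consider the gravitational wave.*

*(a) If $\mu$ is transcendental, cusps recur on every string.*

*(b) For any fixed data $p$, $X(0,\cdot)$, $X_\tau(0,\cdot)$, cusps recur for all $b>0$ with at most finitely many exceptions.*

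*Proof.* Each of $u,w$ has zero mean, so it vanishes somewhere on every circle $\tau=\text{const}$. Since $W(0,\cdot)\ne0$, neither is identically zero.

Each mode now has one nonzero component, to which $A_j$ and $J_j$ refer. We have $J_j=0$ exactly when the mode is *standing*, that is, of the form $a_j(\sigma)\cos(\omega_j\tau+\text{const})$. If $u$ is a single standing mode, it vanishes periodically on whole circles, and cusps recur. This property of the data does not depend on $b$, and we exclude it from now on.

*Step 1. If $w$ has a mode and (8) holds, then some $W^\theta$ has a nondegenerate zero. This is true for $\mu=0$ as well.*

Choose $\sigma_0$ at which all $A_j\ne0$. For each mode there are two phases that make it vanish at $(0,\sigma_0)$. Its gradient there is then $\pm\xi_j$, where

$$\xi_j=\big(\omega_j|A_j|,\ n_jJ_j/|A_j|\big).$$

Every choice of signs gives a zero of $W^\theta$. Its Jacobian is $(\sum\pm\xi_j)\wedge(\sum\pm\xi_l)$, where $j$ runs over the modes of $u$ and $l$ over those of $w$.

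Suppose that all these Jacobians vanish. Reversing one sign in each sum shows that $\xi_j\wedge\xi_l=0$ for every such pair. The first components are positive, so the numbers $J$ all have the same sign or are all zero. By (8) they are all zero.

After a shift of the phases, every term of (7) thus has the form $a_j(\sigma)\cos(\omega_j\tau+\theta_j)$, and $u$ has at least two modes $j,k$. Their wave numbers differ, so we can move $\sigma_0$ to make $a_ja_k'-a_ka_j'\ne0$ there as well. For small $\epsilon>0$ take

$$\cos\theta_j=\epsilon a_k(\sigma_0),\qquad\cos\theta_k=-\epsilon a_j(\sigma_0).$$

Give all other modes the phases $\pm\pi/2$, with signs that make every term of $w^\theta_\tau(0,\sigma_0)$ positive. At $(0,\sigma_0)$ we then have $u^\theta=w^\theta=w^\theta_\sigma=0$ and $u^\theta_\sigma w^\theta_\tau\ne0$. This zero is nondegenerate.

*Step 2. Let $c(\sigma)$ be a nonzero pure harmonic. There are $\delta,L>0$, uniform for $\mu$ in bounded sets, with the following property. If on a time interval of length $L$ each $w(\tau,\cdot)$ has a positive multiple within $\delta$ of $c$ in $C^1$, then this interval contains a cusp.*

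Let $\sigma_0$ be a zero of $c$. It is simple. Put $\tilde u=u$ if some mode of $u$ has $A_j(\sigma_0)\ne0$. Otherwise put $\tilde u=u/(\sigma-\sigma_0)$, and note that then $A_j'(\sigma_0)\ne0$ for every mode of $u$. This alternative does not depend on $\mu$.

In both cases $\tilde u(\cdot,\sigma_0)$ is a nonzero series to which (9) applies, and $\tilde u_\sigma$ is bounded near $\sigma_0$. The constants are uniform for bounded $\mu$. For small $\delta$, $w$ vanishes on a continuous curve $\sigma(\tau)=\sigma_0+O(\delta)$. For large $L$ and small $\delta$, $\tilde u$ changes sign along this curve. Hence $u$ vanishes at one of its points.

*Step 3. Proof of (a).*

The harmonics of $w$ with $n^2<\mu$ are sums of terms $c(\sigma)\exp(\pm\tau\sqrt{\mu-n^2})$. If a growing term is present, or if $w$ has no modes, then $w$ is asymptotic to the term with the largest exponent, and Step 2 applies. Otherwise $W-W^0$ decays exponentially and (8) holds. Then Step 1 and Lemmas 1 and 2 apply.

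*Step 4. Proof of (b).*

Let $n_0$ be the lowest wave number in the data of $w$. Let $a(\sigma)$ and $c(\sigma)$ be the corresponding harmonics of $w(0,\cdot)$ and $w_\tau(0,\cdot)$.

For $\mu>n_0^2$ put $\kappa=\sqrt{\mu-n_0^2}$. Then $e^{-\kappa\tau}w\to(a+c/\kappa)/2$ in $C^1$. This limit is zero for at most one $\mu$, and Step 2 covers all other values. By compactness, it remains to show that each $\mu_0\in[0,n_0^2]$ has a neighbourhood with only finitely many exceptions.

For $\mu_0<n_0^2$ this follows from Step 1, the last statement of Lemma 2, and Lemma 1.

Let $\mu_0=n_0^2$, and let $\nu=\sqrt{n_0^2-\mu}>0$ be small. There are three cases.

- If $c\not\equiv0$, then $\nu w=c\sin\nu\tau+O(\nu)$ in $C^1$, uniformly in $\tau$. Step 2 gives a cusp near every maximum of $\sin\nu\tau$.
- If $c\equiv0$ and $w$ has other harmonics, the mode $a\cos(\nu\tau+\theta)$ is continuous up to $\nu=0$. There it vanishes for $\theta=\pi/2$, and it contributes nothing to (8). Apply Step 1 to the other modes at $\mu_0$, and then the two lemmas.
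- If $w=a\cos\nu\tau$, then $w$ vanishes on a line $\sigma=\sigma_0$. On this line the zeros of $u$ recur by (9). ∎

**Corollary.** *Fix any $b>0$. In the gravitational wave, the strings that form a nondegenerate cusp are open and dense among all strings. In the radiation field they are open and dense among strings with $|r|\le1$.*

*Proof.* Nondegenerate zeros persist under small perturbations, which gives openness. For density, change $p$ slightly to make $\mu$ transcendental. The theorems then give a cusp $(\tau_0,\sigma_0)$. Alter $X$ and $X_\tau$ slightly at time $\tau_0$ so that $W=0$ and $W_\tau\wedge W_\sigma\ne0$ at $\sigma_0$. The variation of (6) is $\oint(W\cdot\delta X_\tau-W_\tau\cdot\delta X)\,d\sigma$, which is a nonzero functional. So a further small change away from $\sigma_0$ restores (6). ∎

### Exceptional amplitudes

The arithmetic hypothesis in Theorem 1(b) cannot be dropped. For $\mu=2$ we have $\omega_5=3\omega_1=3\sqrt3$. Put $\eta=\sqrt3\,\tau$ and, for small $\delta>0$,

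$$u+iw=\big(\sin\sigma+\tfrac35i\delta^2\cos\sigma\big)e^{i\eta}+\delta\cos\sigma\,e^{-i\eta}+\delta e^{i(5\sigma+3\eta)}+5i\delta^2\cos5\sigma\,e^{-3i\eta}.$$

The first and third terms contribute $\mp\frac{3\sqrt3}{5}\delta^2$ to (11), and the others contribute nothing. So the string closes.

The function $Q=(u+iw)e^{-i\eta}$ changes sign under $\sigma\to\sigma+\pi$. Modulo $\pi$, its real part has a single simple zero, at $\sigma=-2\delta\cos2\eta+O(\delta^2)$. There

$$\operatorname{Im}Q=\delta^2\big(\tfrac35-10\cos^22\eta+5\cos4\eta\big)+O(\delta^3)=-\tfrac{22}{5}\delta^2+O(\delta^3),$$

uniformly in $\tau$. This string has $|r|=1$ and never forms a cusp.

## 4. Conclusion

The cusps observed numerically for rings in [14] are instances of a general law. Outside a countable set of values of $bp^2$, they recur on every string in the gravitational wave, and on every string with $|r|\le1$ in the radiation field. The bound on the rotation number is sharp. The gravitational wave also destroys the open set of regular motions that exists in flat space-time [6].

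Three questions remain open:

- whether the finitely many exceptions allowed by Theorem 2(b) ever occur;
- what happens in the borderline case where (10) holds with equality at some point;
- how large the intervals between cusps are, since we prove only that they are bounded.

As in [14], the string is a test body of zero thickness, so radiation, back reaction and reconnection are neglected. World-sheets that touch the null direction $\partial_x$ at $t=0$ have no spacelike initial section in the wave front and are not covered.

## References

[1] A. Vilenkin and E. P. S. Shellard, *Cosmic Strings and Other Topological Defects* (Cambridge University Press, 1994).

[2] N. Turok, Nucl. Phys. B **242**, 520 (1984).

[3] T. Damour and A. Vilenkin, Phys. Rev. Lett. **85**, 3761 (2000).

[4] J. Hoppe, "Conservation laws and formation of singularities in relativistic theories of extended objects", arXiv:hep-th/9503069.

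[5] L. Nguyen and G. Tian, "On smoothness of timelike maximal cylinders in three dimensional vacuum spacetimes", arXiv:1201.5183.

[6] R. L. Jerrard, M. Novaga and G. Orlandi, "On the regularity of timelike extremal surfaces", arXiv:1211.3162.

[7] A. Peres, Phys. Rev. **118**, 1105 (1960).

[8] G. G. Ivanov, "Relativistic string in Peres space-time", Izv. Vyssh. Uchebn. Zaved. Mat., no. 9, 64 (1985).

[9] G. T. Horowitz and A. R. Steif, Phys. Rev. D **42**, 1950 (1990).

[10] O. Jofre and C. Núñez, "Strings in plane wave backgrounds revisited", arXiv:hep-th/9311187.

[11] M. Blau, M. O'Loughlin, G. Papadopoulos and A. A. Tseytlin, "Solvable models of strings in homogeneous plane wave backgrounds", arXiv:hep-th/0304198.

[12] V. Liška and R. von Unge, "Resonant string behavior in a gravitational wave burst", arXiv:2205.01007.

[13] A. Dey and S. Kar, "Closed strings in a class of pp-wave spacetimes and the memory effect", arXiv:2407.10095.

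[14] S. N. Roshchupkin and A. V. Zhovtan, "Numerical simulation of cosmic string motion in Peres background", arXiv:1306.5023.

[15] R. Feola and J. E. Massetti, Regul. Chaotic Dyn. **29**, 541 (2024).

[16] B. Jessen and H. Tornehave, "Mean motions and zeros of almost periodic functions", Acta Math. **77**, 137 (1945).

[17] M. Kruczenski, "Spiky strings and single trace operators in gauge theories", arXiv:hep-th/0410226.

[18] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).
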